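\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\In}{\operatorname{In}}

\title{On The Termination of Flooding over Links with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In amnesiac flooding, a node that receives a message passes it to the neighbours that have not just delivered it, and then forgets it. Hussak and Trehan proved that this process terminates when every link takes one round to cross. It takes $e$ rounds on a bipartite graph and between $e+1$ and $e+d+1$ rounds otherwise, where $e$ is the eccentricity of the source and $d$ the diameter. For links with other fixed delays, termination was known only in special cases.

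We extend their theorem to every network whose links have a common \emph{round-trip time} $\rho$, however each link divides that time between its two directions. Let $\gamma$ be the greatest common divisor of the lengths of closed walks, $k=\rho/\gamma$, and $\mu$ the largest delay. Every node is active exactly $k$ times, in rounds that we determine, and flooding terminates in a round $j$ with
\[
e+(k-1)\gamma\;\le\; j\;\le\; e+(k-1)(d+\mu).
\]
Unit delays give back the original bounds. We also show that a flood started from an \emph{arbitrary} set of messages in transit either runs forever or is no slower than the slowest single-source flood. With unit delays, this gives the sharp bounds $d$ and $2d+1$ for all terminating configurations.

Finally, no other sets of link types guarantee termination. Given any two types with different round-trip times, such as delays $1$ and $2$, deciding termination is PSPACE-complete, and a terminating flood can last exponentially long. Both statements hold on bipartite networks of bounded diameter.
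\end{abstract}

\section{Introduction}

Take two triangles $sxy$ and $sxz$ that share the link $sx$. Node $s$ sends a message $M$ to its three neighbours. From then on, a node that receives $M$ in some round forwards it over each link on which it did not arrive in that round, and keeps no record of doing so. This is \emph{Amnesiac Flooding} (AF). If each link takes one round to cross, the theorem of Hussak and Trehan~\cite{HT19} says that the message soon dies out.

Now slow the network down in two ways. In the first, the single link $xy$ takes two rounds in each direction. The message then circulates forever (Section~\ref{sec:examples}). In the second, \emph{every} link takes two rounds in one direction and one round in the other. This looks like the greater disturbance, yet flooding terminates for all $32$ choices of the slow directions. \emph{Which delays can amnesiac flooding tolerate, and how long does it take when it tolerates them?}

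The deciding quantity turns out to be the round-trip time of a link. When it is the same on all links, the theorem of~\cite{HT19} survives in full, with walk lengths modulo the round-trip time in place of parity. As soon as two round-trip times are available, AF can carry out any polynomial-space computation. Our method also strengthens the theorem in its original model, where the bound $2d+1$ holds for every initial state from which flooding terminates at all.

\subsection{Model, Problem Definition and Results}

A \emph{network} is a finite connected simple graph $G=(V,E)$ with at least two nodes, together with a positive integer \emph{delay} $\tau(u,v)$ for each ordered pair of neighbours. A copy of $M$ sent from $u$ to $v$ in round $t$ is received in round $t+\tau(u,v)$. A link may hold several copies at once, and copies that cross inside a link do not interact.

The \emph{length} of a walk is the sum of its delays in the direction of travel, and $\dist(u,v)$ is the least length of a walk from $u$ to $v$. The eccentricity of a node $s$ is $e=\max_v\dist(s,v)$, the diameter is $d=\max_{u,v}\dist(u,v)$, and $\mu$ is the largest delay.

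\begin{definition}[Amnesiac Flooding with fixed delays]
A \emph{schedule} is a finite non-empty set $\Sigma$ of pairs $(s,t)$ with $s\in V$ and $t\ge0$ an integer. Nothing is sent before round $0$. A node $v$ is \emph{active} in round $t$ if it receives $M$ in that round or $(v,t)\in\Sigma$. In round $t$, each active node sends $M$ to exactly those neighbours from which it did not receive $M$ in round $t$. Other nodes send nothing.
\end{definition}

Flooding \emph{terminates} in round $j$ if $j$ is the last round with an active node. Flooding \emph{from the source $s$} means $\Sigma=\{(s,0)\}$, and we write $T(s)$ for its termination round. When all delays are $1$, the process and its termination round are those of~\cite{HT19}.

The \emph{type} of a link $uv$ is the pair $(\tau(u,v),\tau(v,u))$, taken up to order. Its \emph{round-trip time} is $\tau(u,v)+\tau(v,u)$. We ask:

\medskip
\noindent\textbf{For which sets of link types does AF terminate on every network built from them, and in how many rounds?}
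\medskip

Call a network \emph{$\rho$-uniform} if all its links have round-trip time $\rho$. Let $\gamma$ be the greatest common divisor of the lengths of its closed walks. Then $\gamma$ divides $\rho$, and we call $k=\rho/\gamma$ the \emph{index} of the network. A network with unit delays is $2$-uniform. Its index is $1$ if it is bipartite and $2$ otherwise.

In Section~\ref{sec:term} we prove that AF terminates on every uniform network under every schedule. For a single source we find all the rounds in which a given node is active; there are exactly $k$ of them (Theorem~\ref{th:rounds}). In Section~\ref{sec:time} we prove that
\[
e+(k-1)\gamma\le T(s)\le e+(k-1)(d+\mu)
\]
(Theorem~\ref{th:time}). We also prove that a flood which starts from arbitrary copies in transit, and terminates, does so by round $\max_sT(s)$ (Theorem~\ref{th:config}).

\subsubsection{Unequal Round-Trip Times}

Section~\ref{sec:nonuniform} proves the converse (Theorem~\ref{th:dichotomy}). From any two link types with different round-trip times we build networks on which single-source flooding never terminates, and others on which it terminates only after $2^{\Omega(|E|)}$ rounds. All have bounded diameter, so not even the terminating floods obey a bound in $e$ and $d$. Deciding whether flooding terminates on such networks is PSPACE-complete.

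\subsection{Some illustrative examples}\label{sec:examples}

Consider a triangle with nodes $s,x,y$ in clockwise order, with clockwise delays $1$ and anticlockwise delays $3$. Here $\rho=4$, $\gamma=1$ and $k=4$. When $s$ is the source, the nodes are active in the rounds
\[
s:\ 0,3,6,9,\qquad x:\ 1,4,6,7,\qquad y:\ 2,3,5,8.
\]
Each node is active once in each residue class modulo $4$. In round $9$ the two copies meet at $s$ and flooding ends.

Next take the two triangles above, with delay $2$ in both directions on $xy$ and delay $1$ elsewhere. The table lists the neighbours from which each node receives.
\[
\begin{array}{c|ccccccccc}
\text{round}&1&2&3&4&5&6&7&8&9\\\hline
s& & &x,z&x,y&z& & & &x,y\\
x&s&z&y& & &s,z& &y& \\
y&s& &x&s,x& &s& &x& \\
z&s&x& &x&s& & & &x
\end{array}
\]
After round $4$, and again after round $9$, the only copies in transit go from $s$ to $z$ and from $z$ to $s$. The flood therefore repeats with period $5$.

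\subsection{Related work}

Hussak and Trehan~\cite{HT19} introduced AF and proved the unit-delay bounds quoted above. They later treated several sources, sources that start in different rounds, and loss of links~\cite{HT20,HT23}. Turau~\cite{Tur20a} identified the unit-delay termination time with an eccentricity in a double cover of the graph. The single-source part of Theorem~\ref{th:rounds} extends his description from $\rho=2$ to all $\rho$. In~\cite{Tur20b} he proved the bound $2d+1$ for sources that start in different rounds, provided each starts before the message reaches it. Austin, Gadouleau, Mertzios and Trehan~\cite{AGMT25} characterised the unit-delay configurations from which AF terminates by a balance condition. We know of no earlier bound in terms of the diameter for all such configurations.

For fixed delays, non-termination was exhibited in~\cite{HT20}. Termination was proved in~\cite{HT23} for cycles, and for single-source flooding on bipartite graphs with one delayed link. Austin et al.~\cite{AGMT25} point to the effect of fixed delays as not understood. Alafin, Mertzios and Spirakis~\cite{AMS26} study a different model, in which an adversary blocks links round by round. They show that termination is undecidable when the adversary is an arbitrary computable function. Our hardness result has no adversary: the computation is done by the flood itself.

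Two of our tools have precedents elsewhere. The heights of Section~\ref{sec:term} are event counters obeying a max-plus recurrence, a device familiar from timed event graphs~\cite{BCOQ92}. Lemma~\ref{lm:detours} adapts the pigeonhole argument by which Ivanov~\cite{Iva} bounded the diameter of a finite Riemannian cover. All our statements about flooding are proved from the definitions.

\section{Termination in a uniform network}\label{sec:term}

Throughout this section and the next, the network is $\rho$-uniform.

\begin{definition}
The \emph{round-set} $R_t$ is the set of nodes active in round $t$. For flooding from the source $s$ we write it as $R^s_t$. Let $\chi_v(t)$ be $1$ if $v\in R_t$ and $0$ otherwise. Let $m_{uv}(t)$ be $1$ if $u$ sends to $v$ in round $t$ and $0$ otherwise. The \emph{height} of $v$ in round $t$ is
\[
H_v(t)=\sum_{i\ge0}\chi_v(t-i\rho).
\]
All these quantities are $0$ for $t<0$.
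\end{definition}

On each of its links, an active node either receives or sends, but not both. An inactive node does neither. Hence, for all neighbours $u,v$ and all $t$,
\begin{equation}\label{eq:rule}
m_{vu}(t)+m_{uv}(t-\tau(u,v))=\chi_v(t).
\end{equation}
The same identity at $u$ in round $t-\tau(u,v)$ reads $m_{uv}(t-\tau(u,v))+m_{vu}(t-\rho)=\chi_u(t-\tau(u,v))$. Subtracting it from \eqref{eq:rule} gives
\begin{equation}\label{eq:diff}
m_{vu}(t)-m_{vu}(t-\rho)=\chi_v(t)-\chi_u(t-\tau(u,v)).
\end{equation}

\begin{lemma}\label{lm:height}
For every schedule $\Sigma$, node $v$ and round $t$:
\begin{enumerate}[(i)]
\item if there is a walk of length $l$ from $u$ to $v$, then $H_v(t)\ge H_u(t-l)$;
\item if $(v,t)\notin\Sigma$, then $H_v(t)=H_u(t-\tau(u,v))$ for some neighbour $u$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{eq:diff} over the rounds $t,t-\rho,t-2\rho,\dots$ gives
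\[
m_{vu}(t)=H_v(t)-H_u(t-\tau(u,v)).
\]
The left side is non-negative, so (i) follows by induction along the walk. For (ii), node $v$ either is inactive in round $t$ or receives from some neighbour. In both cases it has a neighbour $u$ with $m_{vu}(t)=0$.
\end{proof}

\begin{definition}
An integer $l$ is a \emph{minimal length} for $(s,v)$ if there is a walk of length $l$ from $s$ to $v$, but none of length $l-\rho$.
\end{definition}

Any walk can be lengthened by $\rho$, by crossing a link and returning. So the minimal lengths are exactly the least lengths of walks from $s$ to $v$ in the residue classes modulo $\rho$ that contain such lengths.

\begin{theorem}\label{th:rounds}
In a $\rho$-uniform network of index $k$:
\begin{enumerate}[(i)]
\item $v\in R^s_t$ if and only if $t$ is a minimal length for $(s,v)$;
\item every node lies in $R^s_t$ for exactly $k$ values of $t$, and these are congruent modulo $\gamma$;
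\item under any schedule $\Sigma$, we have $R_t\subseteq\bigcup_{(s,t_0)\in\Sigma}R^s_{t-t_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any schedule, let $v\in R_t$, and put $h=H_v(t)=H_v(t-\rho)+1\ge1$. Starting from $(v,t)$, apply Lemma~\ref{lm:height}(ii) repeatedly until a pair in $\Sigma$ is reached. Each step moves to an earlier round and keeps the height equal to $h$. Heights vanish in negative rounds, so we do reach a pair $(s,t_0)\in\Sigma$, and $H_s(t_0)=h$. Read forwards, the steps form a walk of length $t-t_0$ from $s$ to $v$. A walk of length $t-t_0-\rho$ would give $H_v(t-\rho)\ge h$ by Lemma~\ref{lm:height}(i), which is false. Therefore
\begin{equation}\label{eq:trace}
t-t_0\text{ is a minimal length for }(s,v).
\end{equation}

With $\Sigma=\{(s,0)\}$, this is one direction of (i). Conversely, let $t$ be a minimal length for $(s,v)$. Then $H_v(t)\ge H_s(0)=1$, so $v\in R^s_{t'}$ for some $t'\equiv t\pmod\rho$. By \eqref{eq:trace}, $t'$ is also a minimal length, and so $t'=t$. This proves (i). Part (iii) follows from (i) and \eqref{eq:trace}.

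For (ii), the residues of the lengths of closed walks at $s$ are closed under addition, so they form a subgroup $\Gamma$ of $\mathbb Z_\rho$. The lengths of a walk and of its reverse add up to a multiple of $\rho$. Hence any closed walk can be joined to $s$, by a walk and its reverse, without changing its residue. It follows that $\Gamma$ is generated by $\gamma$ and has order $k$.

Fix a walk $W$ from $s$ to $v$, of length $l$. Putting closed walks at $s$ in front of $W$ gives every residue in $l+\Gamma$. Any walk from $s$ to $v$ becomes closed when followed by the reverse of $W$, so no other residue occurs. Now apply (i).
\end{proof}

\begin{corollary}
On a uniform network, AF terminates under every schedule $\Sigma$, by round $\max_{(s,t_0)\in\Sigma}(t_0+T(s))$. From a single source it sends exactly $k|E|$ copies of $M$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{th:rounds}(ii) and (iii). For the second, summing \eqref{eq:rule} over all $t$ shows that each link carries $k$ copies in total.
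\end{proof}

\section{Time to termination}\label{sec:time}

Cycles show what to expect. Let $a,b$ be coprime positive integers, let $\rho=a+b$, and let $q\ge1$. Take a cycle with $n=q\rho+1$ nodes, clockwise delays $a$ and anticlockwise delays $b$. The node $i$ steps clockwise from $s$ is at distance $\min\{ia,(n-i)b\}$. This is largest at $i=qb$, so $e=d=qab$.

A closed walk with clockwise winding number $w$ has length congruent to $wna\equiv wa$ modulo $\rho$. As $a$ is coprime to $\rho$, the index is $k=\rho$. A closed walk with length congruent to $ab$ has $w\equiv b\pmod\rho$, so $w\ge b$ or $w\le-a$. In either case its length is at least $nab$. By Theorem~\ref{th:rounds}(i),
\begin{equation}\label{eq:cycle}
T(s)\ge nab=e+(k-1)d+ab .
\end{equation}
We now show that no uniform network is much slower than these cycles.

\begin{definition}
A walk from $u$ to $v$ is a \emph{detour} if its length exceeds $\dist(u,v)$. The difference is its \emph{excess}.
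\end{definition}

\begin{lemma}\label{lm:detours}
A walk from $s$ to $v$ whose length is a minimal length for $(s,v)$ cannot begin with a concatenation of $k$ detours.
\end{lemma}

\begin{proof}
Suppose it begins with detours $W_1,\dots,W_k$, of excesses $\delta_1,\dots,\delta_k>0$. Two walks with the same start and the same end can be closed up by the same return walk, so their lengths differ by a multiple of $\gamma$. Thus $\gamma$ divides each $\delta_i$. As $\rho=k\gamma$, two of the $k+1$ sums $\delta_1+\dots+\delta_i$, $0\le i\le k$, are congruent modulo $\rho$. So $\delta_{i+1}+\dots+\delta_{i'}$ is a positive multiple of $\rho$ for some $i<i'$. Replace each of $W_{i+1},\dots,W_{i'}$ by a shortest walk between its ends. The result is a shorter walk from $s$ to $v$ in the same residue class, a contradiction.
\end{proof}

\begin{theorem}\label{th:time}
In a $\rho$-uniform network of index $k$, diameter $d$ and largest delay $\mu$, flooding from a source $s$ of eccentricity $e$ satisfies
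\[
e+(k-1)\gamma\le T(s)\le e+(k-1)(d+\mu).
\]
In particular, $T(s)=e$ if and only if $k=1$.
\end{theorem}

\begin{proof}
A node at distance $e$ from $s$ is active in $k$ rounds, all at least $e$ and all congruent modulo $\gamma$. This gives the lower bound.

By Theorem~\ref{th:rounds}(i), $T(s)$ is a minimal length for some $(s,v)$. Let $W$ be a walk of this length from $s$ to $v$. Cut off the shortest prefix of $W$ that is a detour, and repeat on the remainder for as long as possible. This writes $W=W_1\cdots W_rW'$, where each $W_i$ is a shortest walk followed by one more link, and $W'$ is a shortest walk, possibly empty. By Lemma~\ref{lm:detours}, $r\le k-1$.

If $r=0$, then $T(s)\le e$. Otherwise $W_1$ has length at most $e+\mu$, each later $W_i$ has length at most $d+\mu$, and $W'$ has length at most $d$. Adding these gives $T(s)\le e+r(d+\mu)$.
\end{proof}

With unit delays, Theorem~\ref{th:time} gives $T(s)=e$ on bipartite graphs and $e<T(s)\le e+d+1$ on the others, as in~\cite{HT19}. By \eqref{eq:cycle}, the upper bound is attained when $a=b=1$. Taking $a=1$, $b=k-1$ and $q$ large shows that the coefficient $k-1$ of $d$ is optimal for every $k\ge2$. Taking $b=a+1$ gives $T(s)\ge e+(k-1)(d+\mu/2)$, so for odd $k$ the remaining term is within a factor $2$ of optimal.

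We next drop the assumption that the flood was started correctly. This covers, for example, a network in which copies have been lost or inserted by faults that have now ceased.

\begin{definition}
A \emph{configuration} is an arbitrary choice of the copies in transit at the end of round $0$, that is, of the values $m_{uv}(t)\in\{0,1\}$ for $-\tau(u,v)<t\le0$. Flooding from a configuration follows the AF rule in rounds $1,2,\dots$, with a node active only when it receives $M$.
\end{definition}

Such a flood has no past from which to define heights. If it terminates, we can count its future instead.

\begin{theorem}\label{th:config}
In a $\rho$-uniform network of index $k$, flooding from any configuration either continues forever or has no active node after round
\[
\max_{s\in V}T(s)\le kd+(k-1)\mu .
\]
On every such network, some configuration terminates exactly in round $\max_sT(s)$.
\end{theorem}

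\begin{proof}
Suppose that $j\ge1$ is the last round with an active node, and let $w$ be such a node. For $t\ge1$ define the finite sums
\[
K_v(t)=\sum_{i\ge0}\chi_v(t+i\rho).
\]
Identity \eqref{eq:rule} holds for $t\ge1$, so \eqref{eq:diff} holds whenever $t-\tau(u,v)\ge1$. For such $t$, summing \eqref{eq:diff} over $t,t+\rho,t+2\rho,\dots$ gives
\begin{equation}\label{eq:future}
K_u(t-\tau(u,v))-K_v(t)=m_{vu}(t-\rho).
\end{equation}
This has two consequences.
\begin{enumerate}[(a)]
\item If $t_0\ge1$ and there is a walk of length $l$ from $u$ to $v$, then $K_v(t_0+l)\le K_u(t_0)$.
\item If $t>\rho$, then $v$ follows the AF rule in round $t-\rho$, so it has a neighbour $u$ with $m_{vu}(t-\rho)=0$. For this neighbour, $t-\tau(u,v)\ge1$ and $K_u(t-\tau(u,v))=K_v(t)$.
\end{enumerate}

We have $K_w(j)=1$ and $K_w(j+\rho)=0$. Starting from $(w,j+\rho)$, apply (b) until the round is at most $\rho$. We reach a pair $(s,t_0)$ with $1\le t_0\le\rho$ and $K_s(t_0)=0$, and obtain a walk of length $l=j+\rho-t_0$ from $s$ to $w$. By (a), a walk of length $l-\rho$ would give $K_w(j)\le0$. So $l$ is a minimal length for $(s,w)$, and Theorem~\ref{th:rounds}(i) gives $j\le l\le T(s)$.

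The numerical bound is Theorem~\ref{th:time} with $e\le d$. For the last statement, take the copies sent in round $0$ by a source that maximises $T(s)$.
\end{proof}

\begin{corollary}
With unit delays, every configuration from which AF terminates does so within $d$ rounds if $G$ is bipartite, and within $2d+1$ rounds otherwise. The first bound is attained on every bipartite graph and the second on every odd cycle.
\end{corollary}

\section{Non-uniform Amnesiac Flooding}\label{sec:nonuniform}

Fix two link types $(a,b)$ and $(a',b')$ with $\rho=a+b<\rho'=a'+b'$, and put $L=2\rho'$. Constants in this section may depend on the link types.

A slow link differs from a path of fast links in one respect. Two copies that meet at an inner node of the path disappear, whereas two copies that meet inside the link pass each other. We first study this effect with unit delays, then reproduce it with the two given types, and finally use it to compute.

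\begin{definition}
A \emph{mirror graph} is a connected bipartite graph $B$ with unit delays, a source $s$, and a set of nodes of degree two, not containing $s$, called \emph{mirrors}. A mirror forwards each copy it receives to its other neighbour, even when it receives two at once. All other nodes follow the AF rule.

A \emph{peak} of a function on the nodes is a node whose neighbours all have smaller values. The \emph{waves} of $B$ are the functions $f_0,f_1,\dots$ defined as follows. Put $f_0(v)=\dist(s,v)$. Given $f_\ell$, let $X_{\ell+1}$ be the set of mirrors that are peaks of $f_\ell$. If $X_{\ell+1}$ is empty, the sequence ends. Otherwise put
\[
f_{\ell+1}(v)=\min_{x\in X_{\ell+1}}\bigl(f_\ell(x)+\dist(x,v)\bigr).
\]
\end{definition}

\begin{lemma}\label{lm:waves}
In a mirror graph, a node $u$ sends to a neighbour $v$ in round $t$ if and only if $f_\ell(u)=t$ and $f_\ell(v)=t+1$ for some wave $f_\ell$. Flooding terminates if and only if there are finitely many waves.
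\end{lemma}

\begin{proof}
We use three properties of waves.
\begin{enumerate}[(a)]
\item \emph{The values of a wave at neighbours differ by exactly $1$.} They differ by at most $1$ by definition, and $f_\ell(v)\equiv\dist(s,v)\pmod2$ by induction, since $B$ is bipartite.

\item \emph{$f_{\ell+1}(v)=f_\ell(v)$ if $v\in X_{\ell+1}$, and $f_{\ell+1}(v)\ge f_\ell(v)+2$ otherwise.} Let $x\in X_{\ell+1}$ and $v\ne x$. The first step of a shortest path from $x$ to $v$ lowers $f_\ell$, so (a) gives $f_\ell(x)+\dist(x,v)\ge f_\ell(v)+2$. Both claims follow.

\item \emph{The nodes with no smaller neighbour under $f_{\ell+1}$ are exactly those of $X_{\ell+1}$.} Any other node has a smaller neighbour on a shortest path to a minimising $x$. A neighbour $v$ of $x\in X_{\ell+1}$ is not a peak of $f_\ell$, so $f_{\ell+1}(v)\ge f_\ell(v)+2=f_{\ell+1}(x)+1$. In particular, $X_{\ell+1}\cap X_{\ell+2}=\emptyset$.
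\end{enumerate}

The forwarding rules determine the flood round by round. So it suffices to check that the transmissions in the statement obey the rules at each node $v$ in each round $t$. Under these transmissions, for each $\ell$ with $f_\ell(v)=t$, node $v$ receives from its smaller neighbours under $f_\ell$ and sends to its larger ones. By (b) and (c), there are at most two such $\ell$.

\begin{itemize}
\item \emph{Case of no such $\ell$:} Node $v$ neither receives nor sends.

\item \emph{Case of one such $\ell$:} If $v=s$ and $\ell=0$, this is the initial transmission. Otherwise $v$ has a smaller neighbour: this is clear for $\ell=0$, and for $\ell\ge1$ it follows from (c), as (b) shows that $v\notin X_\ell$. So $v$ receives from a non-empty set of neighbours and sends to the rest. By (b) we also have $v\notin X_{\ell+1}$. Hence, if $v$ is a mirror, it receives exactly one copy and passes it on.

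\item \emph{Case of two such $\ell$:} By (b), they are consecutive, say $\ell$ and $\ell+1$, and $v\in X_{\ell+1}$. The mirror $v$ receives from both neighbours under $f_\ell$ and sends to both under $f_{\ell+1}$.
\end{itemize}

This proves the first statement. Finitely many waves give finitely many transmissions. If there are infinitely many, then $s$ is active in the rounds $f_\ell(s)\ge2\ell$ for all $\ell$.
\end{proof}

\begin{definition}
A \emph{template} is a connected bipartite graph with a source $s$ and a family of node-disjoint \emph{gate paths}. Call a node \emph{even} or \emph{odd} according to the parity of the number of edges on a path to it from $s$. Each gate path has $L$ edges and even ends, and its inner nodes have degree two and differ from $s$. We make the template a mirror graph by declaring the node at position $p$ of each gate path, $0<p<L$, to be a mirror when $\rho'$ does not divide $p\rho$.
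\end{definition}

Since $0<\rho<\rho'$, position $1$ is always a mirror.

\begin{lemma}\label{lm:realise}
Let $B$ be a template. Replace each gate path by a path of $2\rho$ links of type $(a',b')$, and each other edge by a link of type $(a,b)$. On every link let the first delay, $a$ or $a'$, lead from the even end to the odd end. Call the resulting bipartite network $N$. Then an end of a gate path is active in round $2i$ in $B$ if and only if it is active in round $i\rho$ of AF from $s$ in $N$. Flooding terminates in $N$ if and only if it does in $B$.
\end{lemma}

\begin{proof}
The replacement preserves parities, since $L$ and $2\rho$ are even. The ends of gate paths are even, so each odd node of $N$ meets links of only one type. Record the events at an odd node $(a-b)/2$ or $(a'-b')/2$ rounds early, according to that type. This does not affect which copies reach a node together. In the recorded times, each link has delay $\rho/2$ in both directions or $\rho'/2$ in both directions. Also multiply all times in $B$ by $\rho/2$.

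The two systems now agree outside the gate paths. In both, a gate path is a segment of length $\rho\rho'$ along which copies move at unit speed. An inner node lets copies pass, except that a non-mirror deletes two copies that meet there. In $N$, the deleting nodes are at the inner multiples of $\rho'/2$. In $B$, they are at those inner multiples of $\rho'/2$ that are also multiples of $\rho/2$. So the two floods coincide, by induction on time, provided that copies on a gate path of $N$ can meet only at multiples of $\rho/2$.

Every copy in $N$ can be traced back to $s$ along a walk that never turns round inside a gate path. Such a walk to an end of a gate path consists of whole gate paths and an even number of other links. Its length is therefore a multiple of $\rho$. If two copies enter a gate path from opposite ends at times $i\rho$ and $i'\rho$, they can meet only at distance $(i'-i+\rho')\rho/2$ from the first end, as required.
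\end{proof}

A mirror starts a new wave exactly when the previous wave reaches it from both sides at once. We use this coincidence test as a logic gate.

\begin{definition}
A \emph{switching system} consists of a finite set of \emph{gates}, partitioned into $Y_0,Y_1,Y_2$ with indices modulo $3$, and a start gate $y_0\in Y_0$. Each gate $z\in Y_i$ has a set $\Ex(z)\subseteq Y_{i-1}$ of \emph{exciters} and a set $\In(z)\subseteq Y_{i-1}$ of \emph{inhibitors}. Put $S_0=\{y_0\}$ and
\[
S_{\ell+1}=\{z:\ \Ex(z)\cap S_\ell\ne\emptyset\ \text{ and }\ \In(z)\cap S_\ell=\emptyset\}.
\]
The system \emph{halts} if some $S_\ell$ is empty. Its \emph{size} is $\sum_z(1+|\Ex(z)|+|\In(z)|)$.
\end{definition}

\begin{lemma}\label{lm:simulate}
From a switching system of size $\sigma$ one can construct, in polynomial time, a bipartite network with a source, having $O(\sigma)$ links, all of type $(a,b)$ or $(a',b')$, and diameter $O(1)$. Flooding on it terminates if and only if the system halts. If $S_\ell\neq\emptyset$, then some node is active in round $\ell$ or later.
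\end{lemma}

\begin{proof}
We build a template $B$. For each gate $y$, take a gate path $P_y$ from $u_y$, at position $0$, to $v_y$, at position $L$. Let $x_y$ be the mirror at position $1$. Add a \emph{hub} $o$ and the following \emph{wires}, which are paths with new inner nodes:
\begin{itemize}
\item a wire of $2L$ edges from $o$ to $u_y$, for every gate $y$;
\item a wire of $3L$ edges from $u_y$ to $v_z$, whenever $y\in\In(z)$;
\item a wire of $3L+2$ edges from $u_y$ to $v_z$, whenever $y\in\Ex(z)$.
\end{itemize}
The source is $u_{y_0}$. Every wire and gate path has an even number of edges, so $B$ is a template. It has $O(\sigma)$ edges, and every node is within $5L+2$ edges of the hub. The network $N$ of Lemma~\ref{lm:realise} therefore has the required size and diameter.

Put $\theta_\ell=\ell(4L+2)$. We claim that, for every $\ell\ge1$ with $S_{\ell-1}\neq\emptyset$, we have $X_\ell=\{x_y:y\in S_\ell\}$, and that if this set is non-empty then
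\begin{equation}\label{eq:wave}
f_\ell(w)=\theta_\ell-1+\min_{y\in S_\ell}\dist(x_y,w)\qquad\text{for all nodes }w.
\end{equation}
Let $\ell\ge0$ with $S=S_\ell\ne\emptyset$, and assume \eqref{eq:wave} if $\ell\ge1$. We prove the claim for $\ell+1$. Note that $S\subseteq Y_i$, where $i\equiv\ell\pmod 3$. Put $f=f_\ell-\theta_\ell$. Thus $f$ is the least value of a route that starts with value $-1$ at some $x_y$, $y\in S$, and gains $1$ on each edge. If $\ell=0$, the route starts instead with value $0$ at $u_{y_0}$.

Call the paths $P_y$ with $y\in S$ \emph{live}. A route that crosses a wire has value at least $2L$. So at position $p$ of a live path, $f$ equals $|p-1|-1$ if $\ell\ge1$, and $p$ if $\ell=0$. Hence no inner node of a live path is a peak, and for $y\in S$ we have $f(u_y)=0$ and $f(v_y)\ge L-2$.

A route that leaves a live path along a wire reaches the far end of the wire in one of three ways, with the following best values:
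\begin{itemize}
\item it reaches $o$, with value $2L$;
\item it reaches $v_z$ for some $z\in Y_{i+1}$, with value $3L$ from an inhibitor in $S$, or $3L+2$ from an exciter in $S$;
\item it runs backwards from some $v_y$ to $u_z$ with $z\in Y_{i-1}$, with value at least $4L-2$.
\end{itemize}
In each case, crossing one more wire or gate path brings the value to at least $4L$. The route through the hub reaches every $u_z$ with value $4L$. So for every $z\notin S$,
\[
4L-2\le f(u_z)\le4L,\qquad\text{and}\qquad f(u_z)=4L\ \text{ if }z\in Y_{i+1}.
\]
For such $z$, the value of $f$ at position $p$ of $P_z$ is $\min\{f(u_z)+p,\ f(v_z)+L-p\}$. There are three cases.

\begin{itemize}
\item \emph{Case $z$ has an inhibitor in $S$:} Then $f(u_z)=4L$ and $f(v_z)=3L$. The value at position $p$ is $4L-p$, and there is no inner peak.

\item \emph{Case $z$ has an exciter but no inhibitor in $S$:} Then $f(u_z)=4L$ and $f(v_z)=3L+2$. The value at position $p$ is $\min\{4L+p,\,4L+2-p\}$. The only inner peak is $x_z$, with value $4L+1$.

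\item \emph{Case $z$ has neither:} Every wire into $v_z$ starts at some $u_y$ with $y\notin S$, and so delivers a value of at least $7L-2>f(u_z)+L$. Hence $f(v_z)=f(u_z)+L$. The values increase along $P_z$, and there is no inner peak.
\end{itemize}

All mirrors are inner nodes of gate paths. Therefore $X_{\ell+1}=\{x_z:z\in S_{\ell+1}\}$, and $f_\ell$ equals $\theta_\ell+4L+1=\theta_{\ell+1}-1$ on this set. This proves the claim.

So there are finitely many waves if and only if the system halts. Moreover, for $y\in S_\ell$, the node $u_y$ is active in $B$ in round $\theta_\ell\ge\ell$. Lemmas~\ref{lm:waves} and~\ref{lm:realise} complete the proof.
\end{proof}

\begin{theorem}\label{th:dichotomy}
Let $\mathcal L$ be a finite non-empty set of link types, and consider single-source AF on networks whose links all have types in $\mathcal L$.
\begin{enumerate}[(i)]
\item If all types in $\mathcal L$ have the same round-trip time $\rho$, then flooding always terminates, by round $\rho d+(\rho-1)^2$.
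\item Otherwise there is a constant $D$ such that, even among bipartite networks of diameter at most $D$:
\begin{enumerate}[(a)]
\item flooding need not terminate;
\item deciding whether it terminates is PSPACE-complete;
\item there are arbitrarily large networks on which it terminates, but only after $2^{\Omega(|E|)}$ rounds.
\end{enumerate}
Every terminating flood lasts $2^{O(|E|)}$ rounds, so (c) is optimal up to the constant in the exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{th:time} with $e\le d$, $k\le\rho$ and $\mu\le\rho-1$.

For (ii), the copies in transit at the end of a round are described by $O(|E|)$ bits, and they determine the rest of the flood. A terminating flood cannot repeat a non-empty configuration, so it lasts $2^{O(|E|)}$ rounds. Simulating that many rounds decides termination in polynomial space.

For the lower bounds, choose two types in $\mathcal L$ with different round-trip times and apply Lemma~\ref{lm:simulate}. Three gates, each exciting the next cyclically and with no inhibitors, never halt. This proves (a).

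For (b), we reduce from the following problem. Given a Boolean circuit $C:\{0,1\}^r\to\{0,1\}^r$, does some iterate $C^i(0,\dots,0)$ have last bit $1$? This is PSPACE-hard. Indeed, $C$ can compute one step of a polynomial-space machine, with configurations encoded so that the initial one is the zero vector and the last bit signals acceptance.

Write $C$ with OR and NOT gates. Using one-input OR gates to copy values, arrange it in layers $Z_0,\dots,Z_p$, where $p$ is a positive multiple of $3$. Here $Z_0$ holds the inputs, $Z_p$ holds the outputs, and each gate reads only from the preceding layer. Identify each output with the corresponding input, so that layers are indexed modulo $p$. Add a \emph{clock} gate $c_j$ to each $Z_j$, and put $Z_j$ into $Y_{j\bmod3}$. The connections are as follows.
\begin{itemize}
\item The clock $c_j$ is excited by $c_{j-1}$.
\item An OR gate is excited by its inputs.
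\item A NOT gate in $Z_j$ is excited by $c_{j-1}$ and inhibited by its input.
\item In addition, the gate of $Z_0$ that holds the last bit inhibits every gate of $Z_1$, including $c_1$.
\end{itemize}
The start gate is $c_0$. Suppose that $S_{ip}$ consists of $c_0$ and the gates holding the ones of $C^i(0,\dots,0)$, as it does for $i=0$. If the last bit is $1$, then $S_{ip+1}=\emptyset$. If it is $0$, then by induction on $j=1,\dots,p$, the set $S_{ip+j}$ consists of the clock of $Z_j$ and the gates of $Z_j$ that evaluate to $1$. The supposition then holds for $i+1$. So the system halts if and only if some iterate has last bit $1$, which proves (b).

For (c), apply the same construction to a counter. Its bits are $\beta_1,\dots,\beta_r,\kappa_1,\dots,\kappa_r$, and one step makes the simultaneous updates
\[
\beta_i\leftarrow\beta_i\oplus\kappa_{i-1},\qquad
\kappa_i\leftarrow\beta_i\wedge\kappa_{i-1}\qquad(1\le i\le r),
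\]
where $\kappa_0$ is the constant $1$. Starting from zero, $\kappa_i$ equals $1$ exactly after the second, fourth, sixth, \dots\ step at which $\kappa_{i-1}=1$. So the last bit $\kappa_r$ does become $1$, but not before $2^r$ steps. The circuit has constant depth, bounded fan-in and $O(r)$ gates, so the switching system has size $O(r)$. By Lemma~\ref{lm:simulate}, we obtain a network with $O(r)$ links on which flooding terminates after at least $2^r$ rounds.
\end{proof}

\section{Conclusion and Future Work}

Amnesiac flooding terminates on all networks built from a given set of link types exactly when those types share a round-trip time. In that case the distinction between bipartite and non-bipartite graphs extends to the index $k$, which fixes how often each node is active and controls the time to termination. No terminating configuration is slower than the slowest single source. With two different round-trip times, termination is PSPACE-complete and its time is not bounded by any function of the diameter.

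Some questions remain. For $k\ge3$ we have not found the best additive term in Theorem~\ref{th:time}. Can $(k-1)\mu$ be replaced by $\lfloor k/2\rfloor\mu$? Theorem~\ref{th:dichotomy} classifies sets of link types, and individual non-uniform networks may still terminate, as those of~\cite{HT23} do. Our hard networks contain many links of both round-trip times and a hub of large degree. Does termination become easy to decide when only a bounded number of links are exceptional, or when the graph is planar?

\end{document}
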